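\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\begin{document}

\title{Violation of the Poisson Hypothesis:\\ a Short Proof with Explicit Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rybko and Shlosman showed that the flow rate in the mean-field limit of a
closed queuing network can oscillate forever. We derive their theorem from the
conservation of clients and one drift inequality, with no use of convergence to
equilibrium. The parameters of the example and the error terms are explicit.

MSC-class: 60K25 (Primary), 82C20 (Secondary)
\end{abstract}

\section{Introduction}

Consider a large closed network of identical servers, in which every served
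client joins the queue at a uniformly chosen node. The Poisson Hypothesis (PH)
predicts that in the long run each node behaves as an isolated server fed by a
Poisson flow of constant rate. That rate, $c_{PK}$, is found from the number
$\rho$ of clients per node through the Pollaczek--Khinchin relation. Rybko and
Shlosman proved PH for a wide class of service times and initial states in
\cite{RS1}. In \cite{RS2} they showed that it can fail: the rate $\lambda(t)$
can come close to $0$, and then close to $c_{PK}$, infinitely many times. The
purpose of this paper is to give a short proof of the latter theorem.

The mechanism, which is theirs, is a hierarchy of blocked nodes. For every $k$
a small fraction of the servers starts with a client whose remaining service is
very long. These servers gradually collect all the clients, and the flow dies
out. When they are released the flow recovers, until it is absorbed by a still
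smaller fraction of servers, blocked for a still longer time.

The hard part is the recovery. In \cite{RS2} the parameters are chosen by
induction. At each step one truncates the system, waits until the truncated
system is near equilibrium, and returns to the full system by continuity. This
requires PH for the truncated systems. It is obtained by adapting to discrete
time the long proof of \cite{RS1}, which rests on a self-averaging identity and
on a combinatorial theorem about placements of rods. We know of no other proof
in the literature.

Our observation is that the theorem asks only for a lower bound on the rate at
some moments, and that such a bound is forced by the conservation of clients. A
working server whose input rate stays below $c$ holds, on time average,
essentially no more clients than a stationary server with input rate $c$. If
$c<c_{PK}$, this is fewer than $\rho$. The missing clients would have to be at
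the blocked servers, and we look at a time when these have not yet been able to
collect them. So the rate must rise to about $c_{PK}$. The argument applies
directly to the full system. It needs no truncation, no induction and no
information about equilibrium states.

The tools are standard. The estimate for the blocked periods is the counting
argument behind Lemma 2 of \cite{RS2}. The function in our drift inequality is
a discrete time version of the value function of the $M/GI/1$ queue, computed
by Hyyti\"a, Aalto, Penttinen and Virtamo \cite{HAPV}. Summing such an
inequality over time is the usual comparison argument of \cite[Ch.~14]{MT}.
Comparison with a server having a larger input was used for the stationary
states of closed networks in \cite{S} and \cite{PRSV}. No result of these works
is assumed below.

The paper has the following plan. Section 2 defines the process, and Section 3
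gives the parameters. Section 4 states and proves the theorem. The Appendix,
which is not used in that proof, shows that the constant $c_{PK}$ cannot be
increased.

\textbf{Dynamical systems aspect.} We do not study the attractors of the
non-linear dynamics. Once a trajectory is fixed, $\lambda(t)$ is just a
sequence of numbers, and the server is an ordinary linear queue with that input
rate. In particular, we may condition on its initial configuration without
changing the input. Apart from the bound $\lambda\leq1$, the non-linearity
enters only through the conservation law.

\section{Model description}

We use the Non-linear Markov Process of \cite[Section 2]{RS2}. The service time
$\eta$ takes values in $\{1,2,\dots\}$, and we write
\[
p(l)=\Pr\{\eta=l\},\quad p_{l}=\Pr\{\eta=l\mid\eta\geq l\},\quad
m_{1}=\E\eta,\quad m_{2}=\E\eta^{2}.
\]
A configuration of the server is either $\mathbf{0}=(0,0)$, the idle one, or a
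pair $(n,\tau)$. Here $n\geq1$ counts the clients, including the one in
service, and $\tau\geq0$ is the time that this client has been served, with
$\Pr\{\eta>\tau\}>0$. A state is a probability measure on configurations. Given
the state $\mu^{t}$, put
\begin{equation}
\lambda(t+1)=\sum_{n\geq1,\ \tau\geq0}p_{\tau+1}\,\mu^{t}(n,\tau)\leq1.
\label{rate}
\end{equation}
Then $\mu^{t+1}$ is the law of a $\mu^{t}$-distributed configuration after the
following three moves.

\textbf{A. Service.} If $n\geq1$, then $\tau$ increases by one.

\textbf{B. Departure.} If $n\geq1$, the resulting pair $(n,\tau)$ is replaced
by $(n-1,0)$ with probability $p_{\tau}$.

\textbf{C. Arrivals.} An independent Poisson variable with mean $\lambda(t+1)$
is added to $n$.

\medskip
The initial state $\nu=\mu^{0}$ thus determines the sequence $\lambda(t)$. We
realize the process as a first-in-first-out queue, in which $\xi_{t}$ clients
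arrive at the moment $t\geq1$. The $\xi_{t}$ are Poisson variables with means
$\lambda(t)$, independent of each other and of the initial data. If the initial
configuration is $(n,\tau)$, $n\geq1$, the first client leaves at a moment $R$,
distributed as $\eta-\tau$ given $\eta>\tau$. (For an idle server, $R=0$.)
Every other client brings an independent copy of $\eta$ as its service time.

Let $(Q_{t},\tau_{t})$ be the configuration after the arrivals at the moment
$t$. Given the configurations up to $t$, a service in progress ends at $t+1$
with probability $p_{\tau_{t}+1}$. Hence $(Q_{t},\tau_{t})$ follows the moves
A--C and has the law $\mu^{t}$.

\textbf{Conservation of clients.} The mean numbers of departures and of
arrivals at the moment $t$ both equal $\lambda(t)$. Therefore
\begin{equation}
\E Q_{t}=\E Q_{0}=:\rho\quad\text{for all }t. \label{cons}
\end{equation}

\textbf{The Pollaczek--Khinchin rate.} For $m_{2}<\infty$ put
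\begin{equation}
L(c)=cm_{1}+\frac{c^{2}m_{2}}{2(1-cm_{1})},\qquad0\leq c<1/m_{1}. \label{PK}
\end{equation}
This is the Pollaczek--Khinchin expression for the mean number of clients at a
stationary server with input rate $c$. It increases from $0$ to $\infty$, and
$L^{\prime}\geq1$. For $0<\rho<\infty$ the rate $c_{PK}=c_{PK}(\eta,\rho)>0$ is
defined by $L(c_{PK})=\rho$.

\section{Choice of the service time and of the initial state}

We work in the family of examples of \cite[Section 3]{RS2}. Fix arbitrary
integers $\bar{n}\geq1$ and $F_{k},G_{k}\geq0$, $k\geq1$, with $F_{1}=0$. The
first parameter is a sequence of integers
$\mathcal{B}=\{B_{1},C_{1},B_{2},C_{2},\dots\}$ such that
\begin{equation}
B_{1}=1,\quad C_{k}=B_{k}+G_{k},\quad B_{k+1}-(C_{k}+F_{k+1})>B_{k}
\qquad(k\geq1). \label{adm}
\end{equation}
We also put $C_{0}=0$. Let $A=\{a_{1}=1<a_{2}<\dots\}$ be any set of integers
of type $\mathcal{B}$, which means that it lies in the union of the segments
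$[B_{k},C_{k}]$ and meets each of them. The law of $\eta$ is
\[
p(a_{i})=\sum_{a_{i}\leq l<a_{i+1}}2^{-l}.
\]
In other words, $\eta$ is a geometric variable $\gamma$, with
$\Pr\{\gamma=l\}=2^{-l}$, rounded down to the set $A$. In particular
$p(1)\geq1/2$, $m_{1}\leq\E\gamma=2$ and $m_{2}\leq\E\gamma^{2}=6$.

For $k\geq0$ let $\varkappa_{k}$ be any probability measure on the rectangle
\[
\{(n,\tau):\ 1\leq n\leq\bar{n},\ C_{k}\leq\tau\leq C_{k}+F_{k+1}\}.
\]
The second parameter is a probability vector $\Delta=\{d_{k},k\geq0\}$, and the
initial state is $\nu=\sum_{k}d_{k}\varkappa_{k}$. Thus
$1\leq\rho\leq\bar{n}$.

Our choice of the two parameters is
\begin{equation}
B_{k+1}=C_{k}+F_{k+1}+2C_{k}^{6},\qquad d_{k}=C_{k}^{-4}-C_{k+1}^{-4}
\qquad(k\geq1), \label{choice}
\end{equation}
with $d_{0}=1-C_{1}^{-4}$. It satisfies (\ref{adm}). For instance, if
$\bar{n}=1$ and all $F_{k},G_{k}$ vanish, then $A=\{1,3,1461,\dots\}$, and
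$\nu$ gives the mass $a_{k}^{-4}-a_{k+1}^{-4}$ to the point $(1,a_{k})$.

\section{The main result}

\begin{theorem}
\label{main} Let $\mathcal{B}$ and $\Delta$ be given by (\ref{choice}). Then
for every $k\geq2$:

\begin{itemize}
\item there is a segment
$[T_{k}^{in},T_{k}^{out}]\subset[C_{k}^{6},2C_{k}^{6})$, consisting of $C_{k}$
moments, on which
\begin{equation}
\lambda(t)\leq\rho/C_{k}; \label{low}
\end{equation}

\item there is a moment $T_{k}^{bn}\in(C_{k},C_{k}+C_{k}^{3}]$ at which
\begin{equation}
\lambda(T_{k}^{bn})\geq c_{PK}(\eta,\rho)-83\,\bar{n}^{3}/C_{k}. \label{high}
\end{equation}
\end{itemize}

\noindent Neither the rate $\lambda(t)$ nor the state $\mu^{t}$ has a limit as
$t\rightarrow\infty$.
\end{theorem}

These moments tend to infinity and alternate:
$T_{k}^{bn}<T_{k}^{in}<T_{k}^{out}<T_{k+1}^{bn}$. Given $\varepsilon>0$, we
discard finitely many $k$ and obtain $\lambda\leq\varepsilon$ on all the
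segments, and $\lambda(T_{k}^{bn})\geq c_{PK}-\varepsilon$. This is Theorem 1
of \cite{RS2}, with one choice of the parameters serving for every
$\varepsilon$.

\textbf{Remark on the constant.} In \cite{RS2} the constant $c_{PK}$ arises as
the limit of the stationary rates of the truncated servers, and $\rho$ includes
the client in service, as it does here. However, the Pollaczek--Khinchin
relation displayed in Section 4.3 of the arXiv version omits the term $cm_{1}$
of (\ref{PK}), which accounts for that client. The term has to be restored.
Without it the root is strictly larger than $c_{PK}$, and the Appendix shows
that the statement would then fail, for small $\varepsilon$, whatever
$\mathcal{B}$ and $\Delta$ are.

\medskip
For the proof we fix $k\geq2$ and write $C=C_{k}$. We draw the initial
configuration in two stages: first an index $J$ with the law $\Delta$, then a
configuration with the law $\varkappa_{J}$. Let $H=\{J\geq k\}$; this is the
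event that the server is blocked. It is independent of the arrivals. We write
$\E[V;H]$ for $\E(V\mathbf{1}_{H})$. The following lemma contains all that we
need from (\ref{choice}).

\begin{lemma}
\label{init} We have $\Pr(H)=C^{-4}$, $R\geq2C^{6}$ on $H$, and
$\E[R^{2};H^{c}]\leq6C^{2}$.
\end{lemma}

\begin{proof}
The sum of the $d_{j}$ over $j\geq k$ is $C^{-4}$. Condition on $J=j$ and on
the initial configuration $(n,\tau)$. The least element $a$ of $A$ exceeding
$\tau$ lies in $[B_{j+1},C_{j+1}]$, and the condition $\eta>\tau$ means that
$\gamma\geq a$. For $j\geq k$ this gives
\[
R\geq B_{j+1}-(C_{j}+F_{j+1})=2C_{j}^{6}\geq2C^{6}.
\]
For $j<k$ we have $a\leq C$, so by the lack of memory of $\gamma$ the
conditional mean of $R^{2}$ is at most
$\E(\gamma^{2}\mid\gamma\geq a)=\E(a-1+\gamma)^{2}\leq a^{2}\,\E\gamma^{2}
\leq6C^{2}$.
\end{proof}

\subsection{The blocked periods}

On $H$ nobody leaves before the moment $2C^{6}$, so all the clients who arrive
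before that moment stay in the queue. By (\ref{cons}),
\[
\rho\geq\E[Q_{2C^{6}-1};H]\geq C^{-4}\sum_{1\leq t<2C^{6}}\lambda(t).
\]
Split $[C^{6},2C^{6})$ into $C^{5}$ segments of $C$ moments each. On one of
them the sum of the rates is at most $\rho C^{4}/C^{5}=\rho/C$. This proves
(\ref{low}).

\subsection{The drift inequality}

Let $\mathcal{F}_{t}$ be generated by $J$, the initial configuration, the
arrivals up to the moment $t$, and the service times of all the clients who
have appeared by then. The clients present at the moment $t$ will leave after
the times $r_{1}<\dots<r_{Q_{t}}$, which are $\mathcal{F}_{t}$-measurable
positive integers. Put
\[
W_{t}=r_{Q_{t}},\qquad Y_{t}=r_{1}+\dots+r_{Q_{t}},
\]
with $W_{t}=Y_{t}=0$ for an idle server. Thus $W_{t}$ is the unfinished work,
and $Y_{t}\leq Q_{t}W_{t}\leq W_{t}^{2}$.

\begin{lemma}
\label{drift} Let $0\leq c<1/m_{1}$, and define
\[
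\beta=\frac{c}{2(1-cm_{1})},\qquad\Phi_{t}=Y_{t}+\beta\,W_{t}(W_{t}-1)\geq0.
\]
If $\lambda(t+1)\leq c$, then
\begin{equation}
\E(\Phi_{t+1}\mid\mathcal{F}_{t})+Q_{t}\leq\Phi_{t}+L(c). \label{dr}
\end{equation}
\end{lemma}

\begin{proof}
In one step every $r_{i}$ decreases by one, and the unfinished work becomes
$U=\max(W_{t}-1,0)$. Then $\xi=\xi_{t+1}$ clients arrive, with service times
$\eta_{1},\eta_{2},\dots$ Writing $S_{i}=\eta_{1}+\dots+\eta_{i}$, we get
\[
W_{t+1}=U+S_{\xi},\qquad Y_{t+1}=Y_{t}-Q_{t}+\sum_{i=1}^{\xi}(U+S_{i}).
\]
So $\Phi_{t+1}$ is a non-decreasing function of $\xi$. The Poisson law
increases stochastically with its mean, so it suffices to treat the case
$\lambda(t+1)=c$. In that case, with $u=cm_{1}$,
\[
\E S_{\xi}=u,\qquad\E S_{\xi}^{2}=cm_{2}+u^{2},\qquad
\E\sum_{i=1}^{\xi}S_{i}=m_{1}\E\frac{\xi(\xi+1)}{2}=u+\frac{cu}{2}.
\]
Since $W_{t}(W_{t}-1)=U(U+1)$, it follows that
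\begin{align*}
\E(Y_{t+1}\mid\mathcal{F}_{t})-Y_{t}&=-Q_{t}+u+c\,(U+u/2),\\
\E\bigl(W_{t+1}(W_{t+1}-1)\mid\mathcal{F}_{t}\bigr)-W_{t}(W_{t}-1)
&=cm_{2}-2(1-u)(U+u/2).
\end{align*}
Add $\beta$ times the second line to the first. The terms with $U+u/2$ cancel,
and what remains is $-Q_{t}+u+\beta cm_{2}=-Q_{t}+L(c)$.
\end{proof}

\subsection{The end of the proof}

Let $c$ be the maximum of $\lambda$ on $(C,C+C^{3}]$, and let $T_{k}^{bn}$ be a
moment where it is attained. In proving (\ref{high}) we may assume that
$c<c_{PK}$. We will count the clients on $H$ and on $H^{c}$ at the $C^{3}$
moments $t\in I=[C,C+C^{3})$.

On $H$ we only use $Q_{t}\leq\bar{n}+\xi_{1}+\dots+\xi_{t}$ and $\lambda\leq1$.
For $t\in I$ this gives
\begin{equation}
\E[Q_{t};H]\leq C^{-4}(\bar{n}+t)\leq3\bar{n}/C. \label{onH}
\end{equation}

Since $H^{c}\in\mathcal{F}_{0}$, we can integrate (\ref{dr}) over $H^{c}$ and
sum over $t\in I$:
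\begin{equation}
\sum_{t\in I}\E[Q_{t};H^{c}]\leq C^{3}L(c)+\E[\Phi_{C};H^{c}]. \label{offH}
\end{equation}
To estimate the last term, note that
$\beta=c/2+\beta cm_{1}\leq L(c)\leq\rho\leq\bar{n}$, so
$\Phi_{C}\leq2\bar{n}W_{C}^{2}$. The work $W_{C}$ is at most $R$, plus the
service times of at most $\bar{n}-1$ other initial clients, plus the work
brought by $C$ groups of arrivals. Each of these service times, and the work of
each group, has second moment at most $m_{2}+m_{1}^{2}\leq10$. By Lemma
\ref{init} and the triangle inequality in $L^{2}$,
\begin{equation}
\E[\Phi_{C};H^{c}]\leq2\bar{n}\cdot10\,\bigl(C+(\bar{n}-1)+C\bigr)^{2}
\leq80\,\bar{n}^{3}C^{2}. \label{start}
\end{equation}

Now average (\ref{cons}) over $t\in I$ and apply (\ref{onH})--(\ref{start}):
\[
L(c_{PK})=\rho\leq L(c)+83\,\bar{n}^{3}/C.
\]
Since $L^{\prime}\geq1$, this proves (\ref{high}).

As $C_{k}\rightarrow\infty$, we have obtained
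$\liminf\lambda(t)=0<c_{PK}\leq\limsup\lambda(t)$. By (\ref{rate}),
$\lambda(t+1)$ is the integral of a fixed bounded function against $\mu^{t}$.
So the states $\mu^{t}$ do not converge, even weakly. $\blacksquare$

\section{Appendix. The constant $c_{PK}$ cannot be increased}

This section only serves to justify the Remark on the constant. Together with
Theorem \ref{main} it shows that $\limsup\lambda(t)=c_{PK}$ in our examples.

\begin{theorem}
\label{sharp} If $p(1)>0$ and $m_{2}<\infty$, then for every initial state with
$0<\rho<\infty$ we have $M:=\limsup\lambda(t)\leq c_{PK}(\eta,\rho)$.
\end{theorem}

As in \cite{RS1}, the plan is to show that a rate close to $M$ must be preceded
by a long run of such rates. In place of the self-averaging identity we use the
backward construction of Loynes \cite{L}. We also quote the classical
Pollaczek--Khinchin formula \cite[Ch.~5]{K}: for $cm_{1}<1$, the mean number of
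clients in the stationary continuous time $M/GI/1$ system with input rate $c$
is $L(c)$.

\medskip
\begin{proof}
\textit{1. Idle moments.} The mean work of the waiting clients is at most
$\rho m_{1}$. At most one service starts at each moment, so the services
started at the moments $1,\dots,t$ contribute at most
$\sum_{j\geq0}\E(\eta-j)^{+}\leq m_{2}$ to the mean of $W_{t}$. Hence
\[
\E(W_{t}-R)^{+}\leq\rho m_{1}+m_{2}.
\]
So the family $\{W_{t}\}$ is tight, and $\liminf W_{t}<\infty$ a.s.\ by Fatou's
lemma. If $W_{t}\leq K$, then with conditional probability at least $e^{-K}$
nobody arrives in the next $K$ steps, and then $Q_{t+K}=0$. Therefore
$\Pr\{Q_{t}=0\}\geq\theta$ for some $\theta>0$ and all large $t$. Moreover, by
L\'evy's zero-one law, the server is a.s.\ idle at arbitrarily late moments.

Fix $\varepsilon>0$, and take $t_{0}$ such that $\lambda(t)\leq M+\varepsilon$
for $t>t_{0}$. Let $\tilde{Q}_{t}$ be the queue length at a server which
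receives only the clients arriving after $t_{0}$. Its input rate is
$\tilde{\lambda}(t)=\lambda(t)$ for $t>t_{0}$, and $\tilde{\lambda}(t)=0$ for
all other integers $t$. We have $\tilde{Q}_{t}\leq Q_{t}$, with equality from
the first idle moment of $Q$ after $t_{0}$ onwards. For $t>t_{0}$ the
increments of the two queues differ by at most one. So (\ref{cons}) and bounded
convergence give
\begin{equation}
\E\tilde{Q}_{t}-\E\tilde{Q}_{t-1}\rightarrow0. \label{incr}
\end{equation}

\textit{2. A formula for the queue length.} Let $S_{j}$ be the partial sums of
independent copies of $\eta$, and let $\Pi$ be an independent Poisson counting
process of rate one. For a function $x\geq0$ on $\{1,2,\dots\}$ put
\[
Z(x)=\sup_{j\geq1}\bigl(\Pi(x(S_{j}))-j+1\bigr).
\]
Then $Z$ is non-decreasing in $x$, and $\E Z(x+a)=\E Z(x)+a$ for every constant
$a\geq0$. We claim that $\tilde{Q}_{t}$ has the law of $Z(x_{t})$, where
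\[
x_{t}(r)=\tilde{\lambda}(t)+\tilde{\lambda}(t-1)+\dots+\tilde{\lambda}(t-r+1).
\]
Indeed, number the clients who have arrived by the moment $t$ in reverse order
of service. The $i$-th one is still present if and only if, for some $j\geq1$,
the arrival moment of the client $i+j-1$ plus the total service time $S_{j}$ of
the clients $i,\dots,i+j-1$ exceeds $t$. This says that at least $i+j-1$
clients arrived during the last $S_{j}$ moments. Hence
$\Pr\{\tilde{Q}_{t}\geq i\}=\Pr\{Z(x_{t})\geq i\}$ for all $i\geq1$.

\textit{3. Rates close to $M$.} Fix $s\geq1$. For large $t$ put $x=x_{t-1}$ and
$y=x_{t}+M+\varepsilon-\lambda(t)$. Then
$y(r)-x(r)=M+\varepsilon-\tilde{\lambda}(t-r)\geq0$ for all $r$. Since $Z$ is
integer valued, (\ref{incr}) gives
\begin{equation}
\Pr\{Z(y)>Z(x)\}\leq\E Z(y)-\E Z(x)=M+\varepsilon-\lambda(t)+o(1).
\label{gap}
\end{equation}
Consider the following three independent events:
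\begin{enumerate}
\item[(a)] $S_{s}=s$;

\item[(b)] $\Pi(y(s))-\Pi(x(s))\geq s$;

\item[(c)] $\Pi\bigl(y(s)+x_{t-1-s}(S_{s+j}-S_{s})\bigr)-\Pi(y(s))\leq j-1$
for all $j\geq1$.
\end{enumerate}
The probability of (c) is $\Pr\{\tilde{Q}_{t-1-s}=0\}\geq\theta$. Suppose that
all three occur. Then $Z(y)\geq\Pi(y(s))-s+1$, while every term of the supremum
$Z(x)$ is at most $\Pi(y(s))-s$. For the first $s$ terms this follows from (a)
and (b). For the others it follows from (a) and (c), because
$x(s+r)=x(s)+x_{t-1-s}(r)$. So (\ref{gap}) implies
\[
\theta\,p(1)^{s}\Pr\{\Pi(M+\varepsilon-\lambda(t-s))\geq s\}\leq
M+\varepsilon-\lambda(t)+o(1).
\]
Choose $t_{i}\rightarrow\infty$ with $\lambda(t_{i})\rightarrow M$, and let
$g=M-\liminf_{i}\lambda(t_{i}-s)\geq0$. We obtain
$\theta\,p(1)^{s}\Pr\{\Pi(g)\geq s\}\leq\varepsilon$. The left side does not
depend on $\varepsilon$, so $g=0$. Thus $\lambda(t_{i}-s)\rightarrow M$ for
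every $s$.

\textit{4. Conclusion.} Let $0<c<\min(M,1/m_{1})$ and $\ell(r)=cr$. For each
$r$ we have $x_{t_{i}}(r)\geq\ell(r)$ when $i$ is large. By Fatou's lemma,
\[
\E Z(\ell)\leq\liminf_{i}\E\tilde{Q}_{t_{i}}\leq\rho.
\]
The argument of step 2, applied in continuous time, shows that $Z(\ell)$ has
the law of the number of clients in the stationary $M/GI/1$ system with input
rate $c$. Hence $L(c)\leq\rho$, that is, $c\leq c_{PK}$. Since
$c_{PK}<1/m_{1}$, it follows that $M\leq c_{PK}$.
\end{proof}

\end{document}
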